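# An explicit weight for the Jäger–Luckhaus model: a short proof of the Mao–Wang threshold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao and Wang classified the radial equilibria of the Jäger–Luckhaus system on the disk and showed that the unstable ones are sharp thresholds between blow-up and convergence. We give a short proof of their theorem in full. Any two ordered stationary profiles determine an explicit decreasing weight. Testing the mass equation against this weight yields the order structure of the equilibria, blow-up above a threshold, convergence below it, and stability. No linearization about a nonconstant equilibrium is needed for these conclusions.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be the unit disk, let $M>0$, and put $\mu=M/\pi$. The Jäger–Luckhaus system [6] is

$$
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad -\Delta v=u-\mu,\qquad \partial_\nu u=\partial_\nu v=0,\qquad \int_\Omega v=0 .
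$$

Initial data $u_0\in C(\overline\Omega)$ and classical equilibria are always radial, nonnegative and of mass $M$. The maximal existence time is denoted by $T$. Put $F_u(\xi)=\int_{B_{\sqrt\xi}}u$, and write $u\preceq\tilde u$ if $F_u\le F_{\tilde u}$ on $[0,1]$.

Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_1$, and let $\Lambda=j_1^2$. For $\beta\ne0$, let $R_\beta$ be the second positive critical point of the solution of

$$
Z''+Z'/s+e^Z-1=0,\qquad Z(0)=\beta,\quad Z'(0)=0. \tag{1}
$$

Put $R_0=j_2$. The following statement collects Theorems 1.1, 1.3, 1.4, 1.6 and Corollaries 1.5, 1.7 of [11], with the characterization of $M_{\rm nm}$ given there.

**Theorem (Mao–Wang).**

**(A) Classification.**

- If $M\le8\pi$ or $M=\Lambda\pi$, the constant $\mu$ is the only equilibrium.
- If $8\pi<M<\Lambda\pi$, there is exactly one nonconstant equilibrium $u^{\rm d}_M$. It is strictly decreasing.
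- If $M>\Lambda\pi$, there is exactly one nonconstant monotone equilibrium $u^{\rm i}_M$. It is strictly increasing.
- The minimum $M_{\rm nm}=\min_{\beta\in\mathbb R}\pi R_\beta^2$ exists and lies in $(\Lambda\pi,\pi j_2^2)$. Non-monotone equilibria exist if and only if $M\ge M_{\rm nm}$, and then there is one with exactly one interior extremum.

Let $\underline u=\mu$ if $M\le\Lambda\pi$ and $\underline u=u_M^{\rm i}$ otherwise, and let $\underline v$ be its potential. Call an equilibrium $u_*$ a *threshold* if $u_*\ne\underline u$ or $M=\Lambda\pi$. Thus the thresholds are $u_M^{\rm d}$, the constant when $M\ge\Lambda\pi$, and all non-monotone equilibria.

**(B) Order.** Every equilibrium $u_*\ne\underline u$ satisfies $F_{u_*}>F_{\underline u}$ on $(0,1)$. Any two distinct such equilibria are incomparable.

**(C) Thresholds.** Let $u_*$ be a threshold and $u_0\ne u_*$. If $u_0\succeq u_*$, the solution blows up in finite time. If $u_0\preceq u_*$, it is global and bounded, and

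$$
\|u(t)-\underline u\|_\infty+\|v(t)-\underline v\|_{W^{1,\infty}}\to0\qquad(t\to\infty).
$$

If $M\le8\pi$, the latter conclusion holds for every $u_0$.

**(D) Stability.** Consider radial, mass-preserving perturbations in $C(\overline\Omega)$. Every threshold is unstable. If $M\ne\Lambda\pi$, then $\underline u$ is locally asymptotically stable. It is globally asymptotically stable if $M\le8\pi$.

**(E) Moment criterion.** Let $u_*$ be a threshold, and let $\psi_*$ be the positive principal eigenfunction, regular at $0$, of

$$
4\xi\psi_*''+\Big(8-\frac{F_{u_*}-M\xi}{\pi}\Big)\psi_*'+\mu\psi_*=\sigma_*\psi_*,\qquad\psi_*(1)=0 .
$$

Then $\psi_*'<0$ on $[0,1]$, and $\sigma_*\ge0$ with equality exactly when $M=\Lambda\pi$. Put $c_*=\big(2\pi\int_0^1\psi_*^2/|\psi_*'|\big)^{-1}$. If $a_0=\int_0^1\psi_*(F_{u_0}-F_{u_*})>0$, then

$$
T\le\int_{a_0}^\infty\frac{ds}{\sigma_*s+c_*s^2}
=\begin{cases}\sigma_*^{-1}\log\big(1+\sigma_*/(c_*a_0)\big),&\sigma_*>0,\\ 1/(c_*a_0),&\sigma_*=0.\end{cases}
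$$

### Previous results

Nagai [12] identified $8\pi$ as the critical mass for radial blow-up. For $M\le8\pi$, Horstmann and Lucia [5] proved uniqueness of the radial equilibrium, and Mao, Liu and Li [10] proved boundedness and convergence up to and including $8\pi$. Winkler [17] showed that, at large mass, all nonconstant data above the constant blow up. Wang and Winkler [15] located this transition at $\Lambda\pi$ and proved stability of the constant below it. The radial restriction is essential, as shown by Choi and Seo [3].

The full theorem is due to Mao and Wang [11], and I know of no other proof. Their proof uses:

- spectral and nondegeneracy analyses of both monotone branches;
- a rescaling to the Liouville bubble, with a tail estimate;
- the free energy, $\omega$-limit sets and auxiliary monotone orbits;
- time-dependent barriers and Gaussian kernel bounds;
- the results of [5], [10] and [15], and a Bessel inequality of Pan and Ye [13].

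### What is new

The contribution is a proof that needs none of the items in this list. Its main ingredient is the weight

$$
\psi=\frac{h-k}{x\sqrt{(1+h')(1+k')}}
$$

attached to two ordered stationary mass profiles $k<h$ (Lemma 2). It gives (B), (C), (D) and most of (A). The rest of (A) follows from a pointwise bound on the profiles and a direct comparison of two decreasing equilibria. The sharp rates in the appendix of [11] and its auxiliary nondegeneracy results are not part of the theorem above and are not treated.

Several ideas are borrowed. The overall pattern, that the lower of two ordered equilibria is minimal and the upper is a threshold, goes back to Fujita [4] for $u_t=\Delta u+e^u$. Lemma 1 is Kato's inequality [8], and weighted $L^1$ estimates for a mass equation appear in [2]. The blow-up arguments follow Kaplan's method [7]. Comparison of inverse functions is in the spirit of Peletier and Serrin [14]. From [11] I keep the shooting family and its perturbation at $\beta=0$, the Bessel weight at $M=\Lambda\pi$, the idea of splitting a decreasing equilibrium where $u=\mu$, and the Riccati computation in (E).

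### Standard tools

Besides elementary ODE theory, we use the following facts.

- **(T1)** There is a unique maximal classical solution $u\in C(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T))$. It is radial, conserves mass, is positive on $\overline\Omega$ for $t>0$, and is unbounded if $T<\infty$ [17, Lemma 2.1].
- **(T2)** The Neumann heat semigroup is a contraction on $L^\infty$. For $C^1$ vector fields $f$ tangent to $\partial\Omega$, it satisfies $\|e^{t\Delta}\nabla\cdot f\|_\infty\le Ct^{-3/4}e^{-ct}\|f\|_4$ with $c>0$ [16, Lemma 1.3].
- **(T3)** Suppose $u_t=\Delta u+\mathbf b\cdot\nabla u+f$ on $\Omega\times(t-1,t]$ with $\partial_\nu u=0$. Then $\|u(t)\|_{C^{1/2}(\overline\Omega)}$ is bounded in terms of the sup norms of $u$, $\mathbf b$ and $f$. This follows from the parabolic $L^p$ estimates [9, Chapter VII].

Part (E) also uses the existence of the first Dirichlet eigenfunction that appears in its statement.

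## 2. The mass equation and the weight

Put $L=M/(4\pi)$ and $x=Lr^2$. As in [6], introduce a mass variable,

$$
w(x,t)=\frac1{4\pi}\int_{B_r}(u-\mu),\qquad 0\le x\le L .
$$

Primes denote $x$-derivatives. We have

$$
u=\mu(1+w'),\qquad v_r=-2w/r,\qquad w\ge-x. \tag{2}
$$

The identity $w_t=\frac r2(u_r-uv_r)$ becomes

$$
\mu^{-1}w_t=xw''+ww'+w,\qquad w(0,t)=w(L,t)=0. \tag{3}
$$

For $t>0$, the functions $w$, $w'$, $xw''$ and $w_t$ are continuous up to $x=0$. The order $\preceq$ is the pointwise order of the functions $w$.

The mass $8\pi$ corresponds to $L=2$. The mass $\pi j_n^2$ corresponds to $L=\ell_n:=j_n^2/4$, which is the $n$th positive zero of

$$
\phi_0(x)=\sqrt x\,J_1(2\sqrt x),\qquad x\phi_0''+\phi_0=0,\quad\phi_0(0)=0,\quad\phi_0'(0)=1 .
$$

### Profiles

For $\beta\in\mathbb R$, the *profile* $h=h_\beta$ is the solution, $C^1$ up to $0$, of

$$
xh''+h(1+h')=0,\qquad h(0)=0,\quad 1+h'(0)=e^\beta. \tag{4}
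$$

The function $U=1+h'$ satisfies $U'=-(h/x)U$, so it is positive. Then $z=\log U$ satisfies $xz'=-h$ and $(xz')'=1-e^z$. This is (1) with $x=s^2/4$, and it is equivalent to

$$
z(x)=\beta+x\int_0^1\big(e^{z(\theta x)}-1\big)\log\theta\,d\theta .
$$

Picard iteration gives a unique local solution, analytic in $x$ and continuous in $\beta$. The energy $xz'^2/2+e^z-z$ has derivative $-z'^2/2$, so $z$ is global and bounded. Hence $h_\beta$ is smooth on $[0,\infty)$, and $U_\beta=1+h_\beta'$ has a positive lower bound. Moreover, $U_\beta(x)$ is jointly continuous in $(\beta,x)$.

By uniqueness, **distinct profiles have different slopes wherever they meet.** Since $h_0=0$, the zeros of every other profile are simple.

A *steady state* is a profile that vanishes at $L$, viewed on $[0,L]$. Steady states correspond bijectively to equilibria, through $u=\mu U(Lr^2)$ and $v=\log u+\text{const}$. Since $u_r=-2hu/r$, an equilibrium is strictly decreasing, strictly increasing or non-monotone according as $h$ is positive, negative or sign-changing on $(0,L)$.

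### Testing the equation

Integrals without limits are over $(0,L)$. Write $f_\pm=\max\{\pm f,0\}$ and

$$
\mathcal A_b\psi=x\psi''+(2-b)\psi'+\psi .
$$

**Lemma 1.** Let $w$ solve (3), let $g$ be a profile, and let $0\le\psi\in C^2[0,L]$. Let $P$ be $(w-g)_+$ or $(w-g)_-$, and assume that $P$ vanishes at $x=L$. Then, for almost every $t$,

$$
\frac{d}{dt}\int\psi P\le\mu\int P\,\mathcal A_{(w+g)/2}\psi .
$$

If $g(L)=\psi(L)=0$, the same formula holds with equality for $P=w-g$.

*Proof.* Let $b=(w+g)/2$ and $D=\pm(w-g)$. Then $\mu^{-1}D_t=xD''+(bD)'+D$. If $D(\cdot,t)$ vanishes at $p$ and $q$, integration by parts gives

$$
\mu^{-1}\int_p^q\psi D_t=\int_p^qD\,\mathcal A_b\psi+\big[x\psi D'\big]_p^q .
$$

Taking $(p,q)=(0,L)$ proves the equality.

The function $t\mapsto\int\psi D_+$ is continuous on $[0,T)$ and locally Lipschitz on $(0,T)$, with derivative $\int_{\{D>0\}}\psi D_t$ almost everywhere. On each component $(p,q)$ of $\{D(\cdot,t)>0\}$ we have $D'(q)\le0\le D'(p)$, so the bracket is nonpositive. Summing over the components proves the inequality. ∎

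For $\psi=1$ we get $\frac d{dt}\int P\le\mu\int P$. This gives the **comparison principle**: each of the inequalities $w\le g$ and $w\ge g$ persists if it holds initially.

A *pair* $(k,h)$ on $[0,L]$ consists of a steady state $k$ and a profile $h$ with $k<h$ on $(0,L)$. We do not require $h(L)=0$. Its *weight* is

$$
\psi=\frac{h-k}{x\sqrt{(1+h')(1+k')}} .
$$

When $L=\ell_1$, we also admit the *degenerate pair* $(0,0)$, with weight $\psi=\phi_0/x$. In both cases $\psi$ is smooth on $[0,L]$ and positive on $[0,L)$.

**Lemma 2.** The weight of a pair satisfies $\psi'<0$ on $[0,L]$. Every solution of (3) satisfies, for almost every $t$,

$$
\frac d{dt}\int\psi\,(w-k)_\pm\le-\frac\mu2\int|\psi'|\,(h-w)\,(w-k)_\pm . \tag{5}
$$

If $h(L)=0$, then also

$$
\frac d{dt}\int\psi\,(w-h)=\frac\mu2\int|\psi'|\,(w-h)(w-k). \tag{6}
$$

*Proof.* Put $b=(h+k)/2$ and $\rho=\sqrt{(1+h')(1+k')}$. By (4), $x\rho'=-b\rho$. Let $D=h-k$, or $D=\phi_0$ in the degenerate case. Then $\psi=D/(x\rho)$ and $xD''+(bD)'+D=0$. Integrating this equation gives

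$$
x^2\rho\,\psi'=xD'-D+bD=-\int_0^xD .
$$

So $\psi'<0$ on $(0,L]$, and $\psi'(0)=-\psi(0)/2<0$. Differentiating the display and dividing by $x\rho$ gives $\mathcal A_b\psi=0$. Therefore

$$
\mathcal A_{(w+k)/2}\psi=\tfrac12(w-h)|\psi'|,\qquad \mathcal A_{(w+h)/2}\psi=\tfrac12(w-k)|\psi'| .
$$

Now apply Lemma 1 with $g=k$ and with $g=h$. ∎

**Corollary 3.** If $(k,h)$ is a pair, then every steady state $w$ satisfies $w\ge k$. If $L=\ell_1$, the only steady state is $0$.

*Proof.* For a steady state, (5) gives $\int|\psi'|(h-w)(w-k)_-\le0$. The integrand is positive where $w<k$ and zero elsewhere, so $w\ge k$. If $L=\ell_1$, then (6) for the degenerate pair gives $\int|\psi'|w^2=0$. ∎

## 3. Zeros of the profiles

Integrating (4) gives

$$
xh'=h-\frac{h^2}2-\int_0^xh. \tag{7}
$$

We also need the pointwise bound

$$
U_\beta(x)\le\frac{e^{\beta+x}}{(1+e^\beta x/2)^2}\le\min\Big\{e^{x+\beta},\ \frac4{x^2}\,e^{x-\beta}\Big\}. \tag{8}
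$$

It comes from the classical computation behind Bol's inequality (see [1]). The function $m=x+h_\beta$ has $m'=U_\beta>0$ and $xm''+mm'=xm'\ge0$. Integration gives $xm'-m+m^2/2\ge0$, that is, $(x/m)'\le1/2$. Hence $x/m\le e^{-\beta}+x/2$. Inserting this in $(\log U_\beta)'=1-m/x$ and integrating gives (8).

**Lemma 4.** For $\beta\ne0$, the profile $h_\beta$ has infinitely many positive zeros $L_1(\beta)<L_2(\beta)<\cdots$. With $L_n(0)=\ell_n$, each $L_n$ is continuous on $\mathbb R$. Moreover:

1. $L_1(\beta)>|\beta|$ for $\beta<0$. A negative steady state exists for every $L>\ell_1$.
2. $2<L_1(\beta)<\ell_1$ and $L_2(\beta)>\beta$ for $\beta>0$.
3. As $\beta\to\infty$, $L_1(\beta)\to2$ and $h_\beta\to2-x$ locally uniformly on $(0,\infty)$.
4. $L_2(\beta)<\ell_2$ for small $\beta>0$.

*Proof.* For $\beta\neq0$, put $\phi_\beta=h_\beta/(e^\beta-1)$. For every $\beta$, including $0$,

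$$
x\phi_\beta''+U_\beta\phi_\beta=0,\qquad\phi_\beta(0)=0,\quad\phi_\beta'(0)=1 .
$$

Since $U_\beta\ge c>0$, Sturm comparison with $\phi_0(cx)$ gives infinitely many zeros. Any $\phi$ with $\phi(0)=0$ satisfies $|\phi(x)|/x\le\max_{[0,x]}|\phi'|$. So Gronwall's inequality shows that $\beta\mapsto\phi_\beta$ is continuous into $C^1_{\rm loc}[0,\infty)$. All zeros are simple, so each $L_n$ is continuous.

*Part 1.* For $\beta<0$ we have $h_\beta'(L_1)>0$. By (8), $1<U_\beta(L_1)\le e^{L_1+\beta}$, so $L_1>|\beta|$. By continuity, $L_1$ takes every value in $(\ell_1,\infty)$ on $\beta<0$.

*Part 2.* For $\beta>0$, the profile $h=h_\beta$ is positive on $(0,L_1)$, hence strictly concave there by (4). It lies below its tangent at $L_1$, so (7) gives

$$
L_1|h'(L_1)|=\int_0^{L_1}h<\tfrac12L_1^2\,|h'(L_1)| . \tag{9}
$$

Thus $L_1>2$. Next, $(0,h)$ is a pair on $[0,L_1]$. By Corollary 3, there is no negative steady state on this interval, and $L_1\ne\ell_1$. Part 1 now gives $L_1<\ell_1$.

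Finally, $h'(L_2)>0$ and $L_2>2$. So (8) gives $1<U_\beta(L_2)<e^{L_2-\beta}$.

*Part 3.* By (8), $h_\beta'\to-1$ locally uniformly on $(0,\infty)$. Take any sequence $\beta\to\infty$ along which $L_1(\beta)$ converges, say to $\lambda\in[2,\ell_1]$. Then $h_\beta\to\lambda-x$ locally uniformly. Also $0\le h_\beta\le\ell_1$ on $[0,L_1]$, because $h_\beta'>-1$. Passing to the limit in the equality in (9) gives $\lambda=\lambda^2/2$, so $\lambda=2$.

*Part 4.* We have

$$
(\phi_\beta\phi_0'-\phi_0\phi_\beta')'=(e^\beta-1)\,\phi_0\phi_\beta\phi_\beta'/x .
$$

Integrate over $(0,\ell_2)$ and let $\beta\to0$. This gives

$$
\frac{\phi_\beta(\ell_2)\,\phi_0'(\ell_2)}{e^\beta-1}\longrightarrow\int_0^{\ell_2}\frac{\phi_0^2\phi_0'}x\,dx=\frac13\int_0^{\ell_2}\frac{\phi_0^3}{x^2}\,dx=\frac13\int_0^{j_2}J_1^3\,ds .
$$

We show that the last integral is positive by an energy argument of Sonin's type. Since $J_0'=-J_1$ and $J_1'=J_0-J_1/s$, the function $E=J_0^2+J_1^2$ has $E'=-2J_1^2/s$ and is strictly decreasing.

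The function $J_0$ decreases from $1$ on $[0,j_1]$ and then increases to $J_0(j_2)\le E(j_2)^{1/2}<1$. So $J_0(s_0)=J_0(j_2)$ for some $s_0\in(0,j_1)$. The product $(E(j_1)-J_0^2)J_1$ is the derivative of a function of $J_0$, so its integral over $(s_0,j_2)$ vanishes. Hence

$$
\int_0^{j_2}J_1^3>\int_{s_0}^{j_2}(E-J_0^2)J_1=\int_{s_0}^{j_2}\big(E-E(j_1)\big)J_1>0,
$$

because the two factors in the last integrand have the same sign.

Since $\phi_0'(\ell_2)>0$, it follows that $\phi_\beta(\ell_2)>0$ for small $\beta>0$. But $L_1(\beta)<\ell_2$ and $\phi_\beta\le0$ on $[L_1,L_2]$. Therefore $L_2(\beta)<\ell_2$. ∎

## 4. The equilibria

**Lemma 5.** For each $L$ there is at most one positive steady state.

*Proof.* Suppose $h$ and $g$ are two, with $h'(0)>g'(0)$. Both are strictly concave. Let $x_1$ be the first positive zero of $h-g$, so that $g'(x_1)>h'(x_1)$.

If $x_1=L$, then $(g,h)$ is a pair, and Corollary 3 gives $0\ge g$, which is false. So $x_1<L$. We rule out both signs of $h'(x_1)$.

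*Case $h'(x_1)\ge0$.* Then $h'$ and $g'$ are positive on $[0,x_1)$. Put $y_1=h(x_1)$, and let $X,Y:[0,y_1]\to[0,x_1]$ be the inverses of $h$ and $g$. Writing (7) for both profiles at the same height $y<y_1$ and subtracting gives

$$
\frac{X(y)}{X'(y)}-\frac{Y(y)}{Y'(y)}=\int_0^y\eta\,\big(Y'(\eta)-X'(\eta)\big)\,d\eta .
$$

We have $X'(0)<Y'(0)$. At a first point $y<y_1$ with $X'(y)=Y'(y)$, the right side would be positive. The left side would be negative, since $X(y)<Y(y)$. So $X'<Y'$ on $[0,y_1)$, contradicting $X(y_1)=Y(y_1)$.

*Case $h'(x_1)<0$.* Let $x_2\le L$ be the next zero of $h-g$. On $(x_1,x_2)$ we have $g>h>0$ and, by concavity, $h'<0$. By (4),

$$
\omega=\frac{hg'-gh'}{1+g'}\qquad\text{satisfies}\qquad\omega'=\frac{g\,h'\,(h-g)}{x(1+g')}>0\quad\text{on }(x_1,x_2).
$$

At both endpoints, $\omega=h\,(g'-h')/(1+g')$. Hence $\omega(x_1)\ge0\ge\omega(x_2)$, a contradiction. ∎

### Proof of (A)

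By Lemma 4(2), (3) and continuity, a positive steady state exists exactly when $2<L<\ell_1$. It is unique by Lemma 5. The other steady states are determined as follows.

- If $L<\ell_1$, then $L<L_1(\beta)$ for small $\beta>0$, so $(0,h_\beta)$ is a pair. By Corollary 3, every steady state is nonnegative, hence zero or positive.
- If $L=\ell_1$, only $0$ occurs, by Corollary 3.
- If $L>\ell_1$, a negative steady state $k$ exists by Lemma 4(1). For any such $k$, Corollary 3 applies to the pair $(k,0)$. So $k$ is the least steady state, and in particular it is the only negative one.

This proves the first three assertions of (A).

Sign-changing steady states occur exactly when $L=L_n(\beta)$ with $n\ge2$ and $\beta\ne0$. By Lemma 4, $L_2$ is continuous and $L_2(\beta)>|\beta|$, so it attains its minimum at some $\beta_*$. By Lemma 4(4), $L_2(\beta_*)<\ell_2$, so $\beta_*\ne0$. The cases above then force $L_2(\beta_*)>\ell_1$.

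Every sign-changing steady state has $L\ge L_2(\beta_*)$. Conversely, $L_2$ takes every value in $[L_2(\beta_*),\infty)$ on the half-line from $\beta_*$ that avoids $0$. The corresponding equilibria have exactly one interior extremum. Since $\pi R_\beta^2=4\pi L_2(\beta)$, this proves the last assertion. ∎

### Proof of (B)

We have just seen that the steady state $k$ corresponding to $\underline u$ is the least one, for every $L$. Distinct profiles cannot be tangent, so two distinct ordered steady states are strictly ordered on $(0,L)$. If $g\le h$ are such states, then $(g,h)$ is a pair, and Corollary 3 gives $g=k$. ∎

**Remark.** The endpoint limits of the decreasing family also follow. By Lemmas 4 and 5, $L_1$ is a decreasing homeomorphism from $(0,\infty)$ onto $(2,\ell_1)$. As $M\downarrow8\pi$, we have $\beta\to\infty$, and Lemma 4(3) gives $u_M^{\rm d}\rightharpoonup8\pi\delta_0$. As $M\uparrow\Lambda\pi$, we have $\beta\to0$, so $u_M^{\rm d}\to\Lambda$ uniformly. Elliptic regularity for $-\Delta\log u=u-\mu$ then gives convergence in every $C^m(\overline\Omega)$.

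## 5. The dynamics

From now on, $k$ is the steady state corresponding to $\underline u$, and $w_0=w(\cdot,0)$. If $h$ corresponds to a threshold, then $(k,h)$ is a pair with $h(L)=0$. This pair is degenerate exactly when $M=\Lambda\pi$.

We first record a routine regularity statement.

**Lemma 6.** Suppose that $u_0\le C_0$ and that $w\le C_0x$ for all $t<T$. Then $T=\infty$, and

$$
u\le C,\qquad u(t)\in K\ \text{ for }t\ge1,\qquad \|u(t)-\underline u\|_\infty\le C\|u_0-\underline u\|_\infty\ \text{ for }t\le1 .
$$

Here $K\subset C(\overline\Omega)$ is a compact set of radial densities of mass $M$. Both $C$ and $K$ depend only on $C_0$ and $M$.

*Proof.* By (2), $\nabla v$ is bounded. Let $N(t)=\sup_{s\le t}\|u(s)\|_\infty$. Duhamel's formula, (T2) and $\|u\|_4\le M^{1/4}\|u\|_\infty^{3/4}$ give $N\le C_0+CN^{3/4}$. So $u$ is bounded and $T=\infty$. Applying (T3) with $\mathbf b=-\nabla v$ and $f=u(u-\mu)$ gives $K$.

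Let $d(t)=\|u(t)-\underline u\|_\infty$. By (2) and the zero-mean normalization,

$$
\|v(t)-\underline v\|_{W^{1,\infty}}\le Cd(t). \tag{10}
$$

Hence $\|u\nabla v-\underline u\nabla\underline v\|_\infty\le Cd$. Duhamel's formula gives $d(t)\le d(t_0)+C\int_{t_0}^t(t-s)^{-3/4}d(s)\,ds$. So $d$ at most doubles on each time interval of a fixed small length, which proves the last estimate. ∎

**Proposition 7.** Let $(k,h)$ be a pair, and suppose that $w_0\le h$ and $w_0\ne h$. Then the solution is global and bounded, and it converges as stated in (C).

*Proof.* By comparison, $w\le h\le C_0x$, so Lemma 6 applies. By (5), both functions $\int\psi(w-k)_\pm$ are nonincreasing in time. So is their sum

$$
V(u)=\int\psi\,|w-k| .
$$

The functional $V$ is continuous on the compact set $K$ and vanishes only at $\underline u$. Therefore

$$
f_n\in K,\quad V(f_n)\to0\qquad\Longrightarrow\qquad\|f_n-\underline u\|_\infty\to0. \tag{11}
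$$

In view of (10) and (11), it suffices to show that $V(u(t))\to0$.

By (5), the nonnegative function $\int|\psi'|(h-w)|w-k|$ is integrable over $t\in(0,\infty)$. Choose $t_n\to\infty$ along which it tends to zero and $u(t_n)$ converges in $K$. The limit $w_\infty$ of $w(\cdot,t_n)$ is continuous and satisfies

$$
(h-w_\infty)(w_\infty-k)=0 .
$$

For the degenerate pair this means $w_\infty=k$. Otherwise $k<h$ on $(0,L)$, so connectedness gives $w_\infty\equiv k$ or $w_\infty\equiv h$. The second case is impossible, because

$$
\int\psi(w_\infty-k)_+\le\int\psi(w_0-k)_+<\int\psi(h-k).
$$

Thus $V(u(t_n))\to0$. By monotonicity, $V(u(t))\to0$. ∎

### Proof of (C)

Let $h$ correspond to $u_*$. The case $u_0\preceq u_*$ is Proposition 7.

Suppose $u_0\succeq u_*$ and $u_0\ne u_*$. By comparison, $w\ge h\ge k$. The moment $a(t)=\int\psi(w-h)$ has $a(0)>0$. By (6) and the Cauchy–Schwarz inequality,

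$$
\frac{da}{dt}\ge\frac\mu2\int|\psi'|(w-h)^2\ge c\,a^2
$$

with $c>0$. So $T<\infty$, and the solution blows up by (T1).

Now let $M\le8\pi$, so that $L\le2$, and let $u_0$ be arbitrary. After a shift in time, we may assume $u_0>0$ on $\overline\Omega$. Then $-\theta\le w_0'\le C$ for some $\theta\in(0,1)$ and $C>0$. Hence $w_0$ lies below the tent function

$$
\tau(x)=\min\{Cx,\ \theta(L-x)\}.
$$

At its apex $x_*\in(0,L)$ we have $\tau(x_*)<2-x_*$. By Lemma 4(3), $h_\beta(x_*)>\tau(x_*)$ for some large $\beta$. Since $L\le2<L_1(\beta)$, the profile $h_\beta$ is positive and concave on $(0,L]$. It therefore lies above the whole tent. Proposition 7 now applies to the pair $(0,h_\beta)$. ∎

### Proof of (D)

Let $u_*$ be a threshold. For small $\varepsilon>0$, the datum $u_0=u_*+\varepsilon\cos(\pi r^2)$ is positive, and $F_{u_0}=F_{u_*}+\varepsilon\sin(\pi\xi)$. It has mass $M$, and its solution blows up by (C). So $u_*$ is unstable.

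Let $M\ne\Lambda\pi$. The proof of (A) supplies a nondegenerate pair $(k,h)$. Since $h$ and $k$ have different slopes wherever they meet,

$$
h-k\ge c\min\{x,L-x\}\qquad\text{for some }c>0 .
$$

Put $\varepsilon=\|u_0-\underline u\|_\infty$. By (2), $|w_0-k|\le\mu^{-1}\varepsilon\min\{x,L-x\}$. If $\varepsilon<c\mu$, then $w_0<h$ on $(0,L)$, and Proposition 7 gives convergence.

For all such data, Lemma 6 holds with the same $C$ and $K$, and $V(u(t))\le V(u_0)\le C\varepsilon$. Use (11) for $t\ge1$ and Lemma 6 for $t\le1$. This shows that $\sup_{t\ge0}\|u(t)-\underline u\|_\infty\to0$ as $\varepsilon\to0$, which is stability. Global attraction for $M\le8\pi$ is part of (C). ∎

### Proof of (E)

Put $\xi=|y|^2$ with $y\in\mathbb R^4$. The operator in (E) becomes $u_*^{-1}\nabla\cdot(u_*\nabla\,\cdot\,)+\mu$ on the unit ball of $\mathbb R^4$, where $u_*=u_*(|y|)$. So $\psi_*$ is its first Dirichlet eigenfunction, which is radial, smooth and positive inside the ball.

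In the variable $\xi$, the eigenvalue equation reads

$$
4(\xi^2u_*\psi_*')'=(\sigma_*-\mu)\,\xi u_*\psi_* .
$$

Hence $\psi_*'$ has the sign of $\sigma_*-\mu$ throughout $[0,1]$. This sign is negative, because $\psi_*(0)>0=\psi_*(1)$.

Let $h$ correspond to $u_*$. The function $\psi(x)=\psi_*(x/L)$ satisfies $\mu\mathcal A_h\psi=\sigma_*\psi$, and $F_u-F_{u_*}=4\pi(w-h)$. Put $a(t)=\int_0^1\psi_*(F_{u(t)}-F_{u_*})\,d\xi$. The equality in Lemma 1, followed by the Cauchy–Schwarz inequality, gives

$$
\frac{da}{dt}=\sigma_*a+\frac1{2\pi}\int_0^1|\psi_*'|\,(F_u-F_{u_*})^2\,d\xi\ \ge\ \sigma_*a+c_*a^2. \tag{12}
$$

If $M\ne\Lambda\pi$, apply (12) to the solution $u\equiv\underline u$. By (B), $a$ is then a negative constant, which forces $\sigma_*>0$. If $u_*=\mu$, then $\psi_*=J_1(j_1\sqrt\xi)/\sqrt\xi$ and $\sigma_*=\mu-\Lambda$, which vanishes at $M=\Lambda\pi$.

Finally, if $a(0)=a_0>0$, then (12) gives

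$$
t\le\int_{a_0}^{a(t)}\frac{ds}{\sigma_*s+c_*s^2}\qquad\text{for all }t<T .
$$

This yields the stated bound on $T$ and completes the proof of the theorem. ∎
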